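\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf A short proof of the stability of the planar rarefaction wave for a 2D radiating gas model on half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhang and Zhu that weak planar rarefaction waves are asymptotically stable for a hyperbolic-elliptic model of radiating gas on the half-plane, when $0\le f'(u_-)<f'(u_+)$. The system is treated as one damped transport equation with a smoothing source. The proof uses the maximum principle, the $L^1$-contraction and five energy inequalities. It needs neither decay rates nor monotonicity of the one-dimensional profile, and smallness is required only in the Lipschitz norm.
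\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the large-time behavior of the system
\begin{equation}\label{sys}
\begin{cases}
u_t+f(u)_x+g(u)_y+\dv q=0,\\
-\nabla\dv q+q+\nabla u=0,
\end{cases}
\qquad (x,y)\in\R^2_+:=\R_+\times\R,\quad t>0,
\end{equation}
for a scalar $u$ and a vector field $q$, under the conditions
\begin{equation}\label{data}
u|_{t=0}=u_0,\qquad (u,\dv q)|_{x=0}=(u_-,0),\qquad (u,q)|_{x=+\infty}=(u_+,0).
\end{equation}
The flux $F=(f,g)$ is smooth, and we assume throughout that
\begin{equation}\label{convex}
f''\ge\alpha>0,\qquad 0\le a:=f'(u_-)<f'(u_+).
\end{equation}
The system is Hamer's model \cite{Hamer} of a radiating gas, in which $q$ is the radiative heat flux. Under \eqref{convex} the expected limit of $u$ is the rarefaction wave
\begin{equation}\label{fan}
r(x,t)=\begin{cases}
u_-,& x\le f'(u_-)t,\\
(f')^{-1}(x/t),& f'(u_-)t\le x\le f'(u_+)t,\\
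u_+,& x\ge f'(u_+)t.
\end{cases}
\end{equation}

In one dimension, Kawashima and Tanaka \cite{KT} proved the stability of this wave on the line, and Pude{\l}ko \cite{Pud} treated large monotone data for the Burgers flux. The half-line problem was studied by Liu, Matsumura and Nishihara \cite{LMN} for viscous conservation laws, and by Ji, Zhang and Zhu \cite{JZZ} for Hamer's model.

In several dimensions, the stability of planar rarefaction waves goes back to Xin \cite{Xin} and Ito \cite{Ito} in the viscous case, and to Gao and Zhu \cite{GZ} for the Cauchy problem for \eqref{sys}. The problem \eqref{sys}--\eqref{convex} was solved by Zhang and Zhu \cite{ZZ}. They compare an exact one-dimensional solution $U$ with a viscous Burgers wave corrected at the boundary. They prove that $U$ is monotone, and derive decay rates for its derivatives up to order four from an $L^1$-estimate and time-weighted energy estimates. They then estimate $v=u-U$ and the heat flux order by order, with the help of tangential derivatives and a div-curl decomposition.

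Our aim is a simpler proof of their theorem. We keep the splitting $u=U+v$, and deal with the three main difficulties as follows.

The first is the boundary terms of high order. After $q$ is eliminated, the normal derivatives of $u$ at $x=0$ are explicit in terms of a potential which is two derivatives smoother than $u$. The boundary terms are therefore of lower order, and only the lowest and the highest derivatives have to be estimated.

The second is the behavior of $U$. We compare $U$ with the Lipschitz wave \eqref{fan} itself, and only in $L^2$. All higher estimates are made on $U_x$, whose equation contains no error terms. The identity \eqref{key} connects the two estimates, and shows that $\|U_x\|_{L^\infty}$ is square integrable in time.

The third is the term $\iint U_xv^2$, for which monotonicity is used in \cite{ZZ}. In two dimensions the $L^1$-contraction and Nash's inequality give $\|v\|_{L^2}^2\le C\|\nabla v\|_{L^2}$. The square integrability just mentioned then controls this term, whatever its sign.

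The individual tools are known. The scalar form of the system and its $L^1$-contraction on the whole space are in \cite{LM,DiF}, and the scalar form on the half-line is used in \cite{ZZ}. Bounding the gradient along characteristics is the threshold argument of \cite{KN,LT}; see also \cite{CLYY} in several dimensions. The proof of Lemma \ref{lem-V} adapts the basic estimate of \cite{MN,LMN}. Control of high norms by low ones through damping is used for radiative shocks in \cite{LMNPZ}, and $L^1$ bounds are combined with interpolation in \cite{Ito,ZZ}. No result of these papers is assumed below.

Section \ref{sec2} contains the reduction to a scalar equation, the pointwise bounds and the main theorem. Section \ref{sec3} contains the energy estimates and the proof of the theorem, and ends with a proof of local existence.

\medskip
\noindent\textbf{Notations.} The domain $\Omega$ is $\R_+$ or $\R^2_+$. Norms of functions of $x$ alone are taken over $\R_+$, and for such functions $\nabla=\partial_x$ and $F=f$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$, and $\|\cdot\|_\infty$ for the supremum norm. The $L^2$ norm of the trace of $z$ on $x=0$ is $|z|_\partial$. Constants $C_0$ depend only on bounds for $F'',\dots,F^{(5)}$ on $[u_--1,u_-+1]$. Constants $C,c>0$ may also depend on $F$, $u_\pm$ and the planar part $U_0$ of the data, but not on time.

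\section{Preliminaries and main theorem}\label{sec2}
\subsection{Preliminaries}

We use the inequalities of Gagliardo--Nirenberg \cite{Nir} and Nash \cite{Nash}, which carry over to half spaces by extension:
\begin{align}
\big\||\nabla^iz|\,|\nabla^jz|\big\|&\le C_0\|z\|_\infty\|\nabla^{i+j}z\|,&&z\in H^{i+j}(\Omega)\cap L^\infty,\label{GN}\\
\|z\|^2&\le C_0\|z\|_{L^1}\|\nabla z\|,&&z\in H^1(\R_+^2)\cap L^1.\label{Nash}
\end{align}
For $w=w(x)$ and $z=z(x,y)$, the bound $\sup_x\int z^2\dd y\le2\|z\|\|z_x\|$ gives
\begin{equation}\label{mixed}
\|wz\|\le\|w\|\,\|z\|_{H^1}.
\end{equation}
If $B=B(x)$ is bounded and Lipschitz and $z\in H_0^1(\Omega)\cap L^\infty$, then integrating the divergence of $\int_0^z(F(B+s)-F(B))\dd s$ gives
\begin{equation}\label{flux}
\big(\dv(F(B+z)-F(B)),z\big)=\int_\Omega\big(f(B+z)-f(B)-f'(B)z\big)B_x.
\end{equation}

Let $G$ be the fundamental solution of $1-\Delta$ on the whole space. It is positive and decays exponentially, with $\int G=1$ and $\int|\nabla G|\le2$. Define $K_Dz$ and $K_Nz$ by convolving $G$ with the odd and the even extension of $z$ in $x$, respectively. These are the Dirichlet and Neumann inverses of $1-\Delta$ on $\Omega$. They are symmetric, and $K_N$ preserves positivity. With $K$ standing for either of them,
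\begin{equation}\label{Kinf}
|K_Dz|\le K_N|z|,\qquad\|Kz\|_\infty\le\|z\|_\infty,\qquad\|\nabla Kz\|_\infty\le2\|z\|_\infty.
\end{equation}
Both commute with $\partial_y$, and
\begin{equation}\label{comm}
\partial_xK_Nz=K_Dz_x;\qquad\partial_xK_Dz=K_Nz_x\quad\text{if }z|_{x=0}=0.
\end{equation}
Put $L=I-K=-\Delta K$, with the same subscript as $K$. Writing $z=Kz+Lz$ and integrating by parts, we find the dissipation
\begin{equation}\label{diss}
\cD(z):=(Lz,z)=\|\nabla Kz\|^2+\|Lz\|^2.
\end{equation}

\begin{lem}\label{lem-K}
For $k\ge0$ we have $\|Kz\|_{H^{k+2}}\le C\|z\|_{H^k}$. Suppose that $K=K_N$, or that $K=K_D$ and $z|_{x=0}=0$. Then
\begin{equation}\label{smooth}
\|\nabla Kz\|_{H^{k+2}}+\|Lz\|_{H^{k+1}}\le C\|\nabla z\|_{H^k},
\end{equation}
and for every $A>0$ there is $\lambda\ge1$ such that, for all such $z\in H^3$,
\begin{equation}\label{interp}
A\|\nabla z\|^2+c\|\nabla z\|_{H^2}^2\le\tfrac12\|\nabla^3z\|^2+\lambda\cD(z).
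\end{equation}
\end{lem}
\begin{proof}
The first bound follows from Plancherel's theorem for $k=0$, and then by induction from $\partial_x^2Kz=Kz-z-\partial_y^2Kz$. Together with \eqref{comm} it gives \eqref{smooth}. Hence, for every $\varepsilon>0$,
\[
\|\nabla z\|\le\|\nabla Kz\|+\varepsilon\|Lz\|_{H^3}+C_\varepsilon\|Lz\|
\le C\varepsilon\|\nabla z\|_{H^2}+C_\varepsilon\cD(z)^{1/2}.
\]
Since $\|\nabla z\|_{H^2}\le C_0(\|\nabla z\|+\|\nabla^3z\|)$, a small $\varepsilon$ yields \eqref{interp}.
\end{proof}

We also recall the $L^2$ theory of a linear transport equation (see \cite{Bardos}). Let $b$ be a bounded Lipschitz vector field on $\overline\Omega\times[0,T]$, equal to $F'(u_-)$ on $x=0$. Prescribe square integrable $h$, initial values and, if $a>0$, boundary values. Then
\begin{equation}\label{tr}
\zeta_t+b\cdot\nabla\zeta+\zeta=h
\end{equation}
has a unique weak solution in $L^2$. It is obtained by integration along characteristics, belongs to $C([0,T];L^2)$, and satisfies
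\begin{equation}\label{trid}
\ddt\|\zeta\|^2+2\|\zeta\|^2=\int_\Omega(\dv b)\zeta^2+2(h,\zeta)+a|\zeta|_\partial^2.
\end{equation}
Indeed, the flow of $b$ is a bi-Lipschitz change of variables which turns \eqref{tr} into an ordinary differential equation. If $a=0$, no characteristic crosses the boundary and the last term is absent.

Our functions are sums of a planar part and a part which decays in $y$, so we set
\[
\cH^k=\{Z(x)+z(x,y):\ Z\in H^{k+1}(\R_+),\ z\in H^k(\R^2_+)\}.
\]
The sum is direct, and the norm is $\|Z\|_{H^{k+1}}+\|z\|_{H^k}$. A \emph{solution} on $[0,T]$ means a solution of \eqref{sys}--\eqref{data} with $u-u_+,\,q,\,\dv q\in C([0,T];\cH^3)$.

For a solution, $\phi=u-\dv q$ satisfies $q=-\nabla\phi$, $(1-\Delta)\phi=u$ and $\phi|_{x=0}=u_-$. Thus the problem is equivalent to
\begin{equation}\label{scalar}
u_t+F'(u)\cdot\nabla u+u=\phi:=u_-+K_D(u-u_-),\qquad u|_{x=0}=u_-,\quad u|_{t=0}=u_0,
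\end{equation}
with $q$ recovered from
\begin{equation}\label{q}
q=-\nabla\phi=-(K_Nu_x,\,K_Du_y).
\end{equation}
In particular $u_t\in C([0,T];\cH^2)$, and $u$ is $C^1$ with bounded derivatives. Let $U(x,t)$ and $\Phi(x,t)$ be the limits of $u$ and $\phi$ as $y\to\infty$. They also solve \eqref{scalar}, with the planar part $U_0$ of $u_0$ as initial value.

\begin{lem}[Boundary values]\label{lem-bd}
Let $a>0$ and $\cT=\partial_t+g'(u_-)\partial_y+1$. On $x=0$ we have
\begin{equation}\label{bd}
u_x=0,\qquad au_{xx}=\phi_x,\qquad a^2u_{xxx}=-\cT\phi_x.
\end{equation}
The same holds for $(U,\Phi)$, and with $m(t)=\Phi_x(0,t)$,
\begin{equation}\label{bd4}
a^3U_{xxxx}(0,t)=a^2m+\cT^2m-3f''(u_-)m^2.
\end{equation}
\end{lem}
\begin{proof}
On $x=0$ we have $u=\phi=u_-$, so $u_t=u_y=0$ and $\phi_{xx}=\phi-u-\phi_{yy}=0$. Equation \eqref{scalar} then gives $u_x=0$. Thus $\nabla u$ and its tangential derivatives vanish there, and the first two $x$-derivatives of \eqref{scalar} reduce to $au_{xx}=\phi_x$ and $\cT u_{xx}+au_{xxx}=0$. For $U$, the third derivative reduces to
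\[
\cT U_{xxx}+aU_{xxxx}+3f''(u_-)U_{xx}^2=\Phi_{xxx}=\Phi_x-U_x=m.\qedhere
\]
\end{proof}

The traces of highest order are boundary values in the weak sense of \eqref{tr}; see Section \ref{sec-loc}. We call $u_0$ \emph{compatible} if $u_0(0,y)=u_-$ and, when $a>0$, the first two identities in \eqref{bd} hold for $u_0$ and all three hold for $U_0$. Here $\Phi_t=K_DU_t$ is computed from the equation. By continuity in time, these conditions are necessary for a solution to exist.

\begin{lem}[Contraction and maximum principle]\label{lem-max}
{\rm(i)} Any two solutions satisfy $\|u(t)-\bar u(t)\|_{L^1(\R^2_+)}\le\|u_0-\bar u_0\|_{L^1(\R^2_+)}$. In particular, solutions are unique.

{\rm(ii)} If $\|u_0-u_-\|_\infty+\|\nabla u_0\|_\infty\le\delta_0$ and $\delta_0\le1$ is small in terms of $C_0$, then
\begin{equation}\label{lip}
\|u(t)-u_-\|_\infty\le\delta_0,\qquad\|\nabla u(t)\|_\infty\le3\delta_0,
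\end{equation}
and the same bounds hold for $U$.
\end{lem}
\begin{proof}
(i) The difference $z=u-\bar u$ vanishes on $x=0$ and satisfies
\[
|z|_t+\dv\big(\sgn(z)(F(u)-F(\bar u))\big)+|z|\le K_N|z|.
\]
For small $\varepsilon$, the weight $\chi=e^{-\varepsilon|(x,y)|}$ satisfies $|\nabla\chi|\le\varepsilon\chi$ and $K_N\chi\le\chi\int Ge^{\varepsilon|\cdot|}\le(1+C\varepsilon)\chi$. Hence $\ddt\int\chi|z|\le O(\varepsilon)\int\chi|z|$. Integrate in time and let $\varepsilon\to0$.

(ii) A backward characteristic of $F'(u)$ reaches either $t=0$ or, if $a>0$, the boundary, where $u-u_-$ and $\nabla u$ vanish. By \eqref{scalar} and \eqref{Kinf}, $n(t)=e^t\|u(t)-u_-\|_\infty$ therefore satisfies $n(t)\le\delta_0+\int_0^tn$. Gronwall's inequality gives the first bound, and so $\|\nabla\phi\|_\infty\le2\delta_0$. Along characteristics, $w=\nabla u$ solves $\dot w+w=\nabla\phi-(F''(u)\cdot w)w$. Thus
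\[
\|w(t)\|_\infty\le e^{-t}\delta_0+\int_0^te^{s-t}\big(2\delta_0+C_0\|w(s)\|_\infty^2\big)\dd s.
\]
If $9C_0\delta_0<1$, the continuous function $\|w(t)\|_\infty$ can never reach $3\delta_0$. The bounds for $U$ follow by letting $y\to\infty$.
\end{proof}

We take $\delta_0$ so small that \eqref{lip} implies $|\dv F'(u)|\le\frac12$. For $b=F'(u)$ or $b=f'(U)$, the identity \eqref{trid} then gives the damping inequality
\begin{equation}\label{damp}
\ddt\|\zeta\|^2+\|\zeta\|^2\le2\|h\|^2+a|\zeta|_\partial^2.
\end{equation}

Finally, let $R(x,t)=r(x,1+t)$. It is a Lipschitz solution of $R_t+f(R)_x=0$, and $R(0,t)=u_-$ because $a\ge0$. By self-similarity,
\begin{equation}\label{R}
R_x\ge0,\qquad\|R_x\|_\infty+\mathrm{TV}(R_x)\le C(1+t)^{-1},\qquad\|R_x\|\le C,
\end{equation}
where TV is the total variation over $\R$. In order to state the higher regularity, we fix a mollifier $\rho\in C_c^\infty(\R)$ and put $\tilde r=\rho*R$. The functions $\tilde r_x-R_x$ and $\partial_x^k\tilde r$, $k\ge2$, are $O((1+t)^{-1})$ in both $L^1$ and $L^\infty$ by \eqref{R}. Also $\|\tilde r-R\|\le C\|R_x\|$. Hence
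\begin{equation}\label{rt}
\|\tilde r-R\|+\|\tilde r_x\|_{H^5}\le C,\qquad\|\tilde r_x-R_x\|+\|\tilde r_{xx}\|_{H^4}\in L^2(0,\infty).
\end{equation}
Any other smoothing with these two properties would serve equally well.

\subsection{Main theorem}

\begin{thm}\label{main}
Assume \eqref{convex}. There is $\delta_0>0$, depending only on bounds for $F'',\dots,F^{(5)}$ on $[u_--1,u_-+1]$, with the following property. Let $u_0=U_0(x)+v_0(x,y)$ be compatible, with
\[
U_0-u_+\in H^4(\R_+),\qquad v_0\in H^3(\R^2_+)\cap L^1(\R^2_+),\qquad\|u_0-u_-\|_\infty+\|\nabla u_0\|_\infty\le\delta_0.
\]
Then \eqref{sys}--\eqref{data} has a unique global solution. It satisfies
\begin{equation}\label{reg}
\begin{cases}
u-\tilde r\in C([0,\infty);\cH^3),\qquad\nabla(u-\tilde r)\in L^2(0,\infty;\cH^2),\\
q+\nabla\tilde r,\ \ \dv q+\tilde r_{xx}\in C([0,\infty);\cH^3)\cap L^2(0,\infty;\cH^3),
\end{cases}
\end{equation}
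and, as $t\to\infty$,
\begin{equation}\label{conv}
\sum_{k=0}^1\big(\|\nabla^k(u-r)\|_\infty+\|\nabla^k(q+\nabla r)\|_\infty\big)+\|\nabla(\dv q+r_{xx})\|_\infty\to0.
\end{equation}
In \eqref{conv}, derivatives of $r$ are taken off the two edges $x=f'(u_\pm)t$.
\end{thm}

\begin{remark}
This contains the main theorem of \cite{ZZ} (Theorem 2.6; we use the numbering of the arXiv version). That theorem is printed with $r$ in place of $\tilde r$ and $H^k(\R^2_+)$ in place of $\cH^k$, which cannot be meant literally. The printed form of \eqref{reg}, inserted in $\eqref{sys}_2$, would give $r_{xxx}\in L^2$, although $r_x$ jumps. Also, no function in $u_++H^1(\R_+^2)$ has the trace $u_-$.

Its meaning is fixed by Theorems 3.1 and 3.2 of \cite{ZZ}, to which it is reduced there. The difference between $u$ and a smoothed wave is the sum of a part in $H^4(\R_+)$ and a part in $H^3(\R_+^2)$, as in \eqref{reg}. Compatibility is implicit in this solution class. Both parts are assumed to be initially integrable and small in these norms, and $u_+-u_-$ is small. By the Sobolev inequality, these assumptions imply ours.
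\end{remark}

\begin{remark}
We do not need small Sobolev norms, integrability of $U_0-u_+$, or the condition $U_0'\ge0$ used in \cite{ZZ}. The one-dimensional decay rates obtained there are a step in the proof and are not part of the main theorem. We neither use nor reprove them.
\end{remark}

\section{Asymptotics to planar rarefaction wave}\label{sec3}

We work with
\[
V=U-R,\qquad W=U_x,\qquad v=u-U,\qquad\omega(t)=\|W\|_\infty+\|W_x\|_{H^2}.
\]
The dissipation $\cD$ is formed with $K_D$ for $V$ and $v$, which vanish on $x=0$, and with $K_N$ for $W$. Theorem \ref{main} will follow from the next three statements. In the two theorems, $u$ is a solution on $[0,T]$ with data as in Theorem \ref{main}, and $C$ is independent of $T$.

\begin{prop}[Local existence]\label{prop-loc}
If $u_0\in u_++\cH^3$ is compatible, then a solution exists on a time interval whose length depends only on $F$, $u_\pm$ and a bound for $\|u_0-u_+\|_{\cH^3}$.
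\end{prop}

\begin{thm}\label{thm-1d}
The planar part satisfies
\[
\sup_{[0,T]}\big(\|V\|^2+\|W\|_{H^3}^2\big)+\int_0^T\big(\cD(V)+\omega^2\big)\dd t\le C.
\]
\end{thm}

\begin{thm}\label{thm-2d}
The remaining part satisfies
\[
\sup_{[0,T]}\|v\|_{H^3}^2+\int_0^T\|\nabla v\|_{H^2}^2\dd t\le C\big(\|v_0\|_{H^3}^2+\|v_0\|_{L^1}^2\big).
\]
\end{thm}

\subsection{Estimates on one-dimensional half space}

By \eqref{scalar} and \eqref{comm},
\begin{align}
V_t+(f(U)-f(R))_x+L_DV&=\partial_xK_NR_x,\label{eqV}\\
W_t+(f'(U)W)_x+L_NW&=0.\label{eqW}
\end{align}
Put $\Psi=K_DV$, so that $\cD(V)=\|\Psi_x\|_{H^1}^2$. Since $K_NW=K_NR_x+K_NV_x$ and $K_NV_x=\Psi_x$, we have
\begin{equation}\label{key}
W=K_NR_x+\Psi_x+L_NW.
\end{equation}
The first term on the right is nonnegative and $O((1+t)^{-1})$. The other two are controlled by the dissipations of $V$ and $W$.

\begin{lem}\label{lem-V}
We have $\sup_{[0,T]}\|V\|^2+\int_0^T\cD(V)\dd t\le C$.
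\end{lem}
\begin{proof}
Multiply \eqref{eqV} by $V$. The flux term is nonnegative by \eqref{flux}, since $f$ is convex and $R_x\ge0$. The right-hand side gives $-(R_x,K_NV_x)=-(R_x,\Psi_x)$. As $\Psi(0,t)=0$, this is at most $\mathrm{TV}(R_x)\|\Psi\|_\infty$. Moreover $\|\Psi\|_\infty^2\le2\|\Psi\|\|\Psi_x\|\le2\|V\|\cD(V)^{1/2}$. By \eqref{R} and Young's inequality,
\[
\ddt\|V\|^2+2\cD(V)\le\frac{C}{1+t}\|V\|^{1/2}\cD(V)^{1/4}\le\cD(V)+\frac{C(1+\|V\|^2)}{(1+t)^{4/3}}.
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem-W}
If $\delta_0$ is small in terms of $C_0$, then
\begin{align}
\ddt\|W\|^2+\cD(W)&\le\cD(V),\label{W0}\\
\ddt\|W_{xxx}\|^2+\tfrac12\|W_{xxx}\|^2&\le C\|W_x\|^2.\label{W3}
\end{align}
\end{lem}
\begin{proof}
By \eqref{key}, the negative part of $W$ is at most $|\Psi_x|+|L_NW|$. Multiply \eqref{eqW} by $2W$ and use $aW(0,t)=0$, $f''>0$ and \eqref{lip}. This gives
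\[
\ddt\|W\|^2+2\cD(W)=-\int_0^\infty f''(U)W^3\dd x\le C_0\delta_0\big(\cD(V)+\cD(W)\big),
\]
and \eqref{W0} follows.

Next, $\zeta=W_{xxx}$ solves \eqref{tr} with $b=f'(U)$ and $h=\partial_x^3K_NW-N$, where
\[
N=f''\,(5WW_{xxx}+10W_xW_{xx})+f'''\,(10W^2W_{xx}+15WW_x^2)+10f^{(4)}W^3W_x+f^{(5)}W^5
\]
and the derivatives of $f$ are evaluated at $U$. From $\int W^4=-3\int(U-u_-)W^2W_x$ we get $\|W^2\|\le3\delta_0\|W_x\|$. With \eqref{GN} and \eqref{lip}, this gives $\|N\|\le C_0\delta_0\|W_x\|_{H^2}$. Hence, by \eqref{smooth},
\begin{equation}\label{hW}
\|h\|\le C_0\delta_0\|W_{xxx}\|+C\|W_x\|.
\end{equation}

If $a>0$, we must also bound the boundary term. We have $m=(K_NW)(0,t)$, so \eqref{eqW} and $W(0,t)=0$ give
\begin{gather*}
m=\int_0^\infty e^{-x}W\dd x,\qquad m'=-\int_0^\infty e^{-x}\big(f'(U)W+L_NW\big)\dd x,\\
m''=-\int_0^\infty e^{-x}\big(f''(U)U_tW+f'(U)W_t+L_NW_t\big)\dd x.
\end{gather*}
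Here $|W|\le\sqrt x\,\|W_x\|$ and $|U_t|+|m|\le C$. Also $\|L_NW\|+\|W_t\|\le C\|W_x\|$, by \eqref{smooth}, \eqref{eqW} and the bound for $\|W^2\|$. Thus $|m|+|m'|+|m''|\le C\|W_x\|$, and \eqref{bd4} gives $|W_{xxx}|_\partial\le C\|W_x\|$. Inserting this and \eqref{hW} in \eqref{damp}, we obtain \eqref{W3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1d}]
Add $\lambda$ times \eqref{W0} to \eqref{W3}, with $\lambda$ from \eqref{interp}:
\[
\ddt\big(\lambda\|W\|^2+\|W_{xxx}\|^2\big)+c\|W_x\|_{H^2}^2\le\lambda\cD(V).
\]
By Lemma \ref{lem-V}, $\|W\|_{H^3}$ and $\int_0^T\|W_x\|_{H^2}^2\dd t$ are bounded. Finally, \eqref{key}, \eqref{smooth} and the embedding $H^1(\R_+)\subset L^\infty$ give
\[
\|W\|_\infty\le C\big((1+t)^{-1}+\cD(V)^{1/2}+\|W_x\|\big),
\]
so $\int_0^T\omega^2\dd t\le C$.
\end{proof}

\subsection{Estimates on two-dimensional half space}

The function $v$ satisfies $v_t+\dv(F(u)-F(U))+L_Dv=0$, that is,
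\begin{equation}\label{eqv}
v_t+F'(u)\cdot\nabla v+v=\psi-\eta W,\qquad\psi=K_Dv,\quad\eta=f'(U+v)-f'(U).
\end{equation}

\begin{lem}\label{lem-v}
If $\delta_0$ is small in terms of $C_0$, then
\begin{align}
\ddt\|v\|^2+2\cD(v)&\le C\omega\|v_0\|_{L^1}\|\nabla v\|,\label{v0}\\
\ddt\|\nabla^3v\|^2+\tfrac12\|\nabla^3v\|^2&\le C\|\nabla v\|^2+C\omega^2\|v\|_{H^3}^2.\label{v3}
\end{align}
\end{lem}
\begin{proof}
By \eqref{flux}, the left-hand side of \eqref{v0} is at most $C\|W\|_\infty\|v\|^2$. Lemma \ref{lem-max}(i), applied to $u$ and $U$, gives $\|v\|_{L^1}\le\|v_0\|_{L^1}$. Now \eqref{v0} follows from \eqref{Nash}.

For $|\gamma|=3$, the function $\zeta=\partial^\gamma v$ solves \eqref{tr} with $b=F'(u)$ and
\[
h=\partial^\gamma\psi-[\partial^\gamma,F'(u)]\cdot\nabla v-\partial^\gamma(\eta W).
\]
The first term is at most $C\|\nabla v\|$ in $L^2$, by \eqref{smooth}. For the second, note that $|\nabla u|+|\nabla v|\le9\delta_0$, and $|\nabla^ju|\le|\nabla^jv|+C_0\omega$ for $j=2,3$. The chain rule therefore gives
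\[
\big|[\partial^\gamma,F'(u)]\cdot\nabla v\big|\le C_0(\delta_0+\omega)\big(|\nabla v|+|\nabla^2v|+|\nabla^3v|\big)+C_0|\nabla^2v|^2,
\]
and $\||\nabla^2v|^2\|\le C_0\delta_0\|\nabla^3v\|$ by \eqref{GN} applied to $\nabla v$.

For the third term, $v$ is bounded in $W^{1,\infty}$, and $U$ is bounded in $W^{3,\infty}$ by Theorem \ref{thm-1d}. So $\|\eta\|_{H^3}\le C\|v\|_{H^3}$ by the chain rule. We estimate $W$, $W_x$ and $W_{xx}$ in $L^\infty$, and use \eqref{mixed} for $\eta W_{xxx}$. This gives $\|\eta W\|_{H^3}\le C\omega\|v\|_{H^3}$. Altogether,
\begin{equation}\label{hv}
\|h\|\le C_0\delta_0\|\nabla^3v\|+C\|\nabla v\|+C\omega\|v\|_{H^3}.
\end{equation}

If $a>0$, we subtract the linear identities \eqref{bd} for $u$ and $U$. On $x=0$ we find
\[
v_{yyy}=v_{xyy}=0,\qquad av_{xxy}=\psi_{xy},\qquad a^2v_{xxx}=-\cT\psi_x.
\]
The trace inequality, Lemma \ref{lem-K} and \eqref{eqv} yield
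\[
|\nabla^3v|_\partial\le C\big(\|\nabla\psi\|_{H^2}+\|\psi_t\|_{H^2}\big)\le C\big(\|\nabla v\|+\|v_t\|\big)\le C\big(\|\nabla v\|+\omega\|v\|\big).
\]
Insert this and \eqref{hv} in \eqref{damp}, and sum over $\gamma$, to obtain \eqref{v3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2d}]
With $\lambda$ from \eqref{interp}, put $E=\lambda\|v\|^2+\|\nabla^3v\|^2$, which is equivalent to $\|v\|_{H^3}^2$. Lemma \ref{lem-v} and Young's inequality give
\[
E'+c\|\nabla v\|_{H^2}^2\le C\omega^2\big(E+\|v_0\|_{L^1}^2\big).
\]
Since $\int_0^T\omega^2\dd t\le C$, Gronwall's inequality proves the theorem.
\end{proof}

\subsection{Large-time behavior}

\begin{proof}[Proof of Theorem \ref{main}]
A solution is compatible at every time. By Theorems \ref{thm-1d} and \ref{thm-2d}, $\|u-u_+\|_{\cH^3}$ stays bounded on bounded time intervals. Proposition \ref{prop-loc} therefore gives a global solution, and both theorems hold with $T=\infty$. Uniqueness is Lemma \ref{lem-max}(i).

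By \eqref{key} and \eqref{q}, with $Q=-K_NW$,
\begin{gather*}
W-\tilde r_x=K_N(R_x-\tilde r_x)-L_N\tilde r_x+\Psi_x+L_NW,\\
Q+\tilde r_x=L_N\tilde r_x-K_N(W-\tilde r_x),\qquad q-(Q,0)=-\nabla K_Dv.
\end{gather*}
We apply \eqref{rt}, Lemma \ref{lem-K} and the two theorems. The first identity shows that $W-\tilde r_x\in L^2(0,\infty;L^2)$, and its derivative $W_x-\tilde r_{xx}$ lies in $L^2(0,\infty;H^2)$. This gives the first line of \eqref{reg}. The other two identities give $q+\nabla\tilde r\in C([0,\infty);\cH^4)\cap L^2(0,\infty;\cH^4)$, which implies the second line.

The function $\|W_x\|^2+\|\nabla v\|^2$ is integrable in time. Its derivative is bounded, because $W_t$ and $v_t$ are bounded in $H^1$ by \eqref{eqW} and \eqref{eqv}. Hence it tends to zero, and
\[
\|W\|_\infty^2\le2\|W\|\|W_x\|\to0,\qquad\|V\|_\infty^3\le3\|V\|^2\|W-R_x\|_\infty\to0.
\]
Also $\|v\|\to0$ by \eqref{Nash}, and interpolation with the $H^3$ bound gives $\|v\|_{W^{1,\infty}}\to0$. Since $\|R-r\|_\infty\le C/t$, we conclude that $\|u-r\|_\infty+\|\nabla u\|_\infty\to0$.

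By \eqref{q}, \eqref{Kinf} and $\nabla\dv q=q+\nabla u$,
\[
\|q\|_\infty+\|\nabla q\|_\infty+\|\nabla\dv q\|_\infty\le C\|\nabla u\|_\infty\to0.
\]
Off the edges of the wave, $|\partial_x^kr|\le Ct^{-k}$ for $k=1,2,3$. This proves \eqref{conv}.
\end{proof}

\subsection{Local existence}\label{sec-loc}

It remains to prove Proposition \ref{prop-loc}. This is the usual iteration, which we include in order to account for the compatibility conditions and the traces of highest order.

We seek $u=B+z$ with $z(t)\in H^3\cap H_0^1(\Omega)$, and do so twice. The first time, $\Omega=\R_+$ and $B(x)$ is a fixed smooth function, equal to $u_-$ near $0$ and to $u_+$ for large $x$. This produces $U$, whose $H^4$ regularity is shown in Step 3. The second time, $\Omega=\R^2_+$ and $B=U$. In both cases $z$ must solve \eqref{tr} with $b=b[z]=F'(B+z)$ and $h=h[z]$, where, respectively,
\[
h[z]=K_Dz-L_D(B-u_-)-f'(B+z)B_x,\qquad h[z]=K_Dz-\big(f'(U+z)-f'(U)\big)U_x.
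\]

\emph{Step 1: the linear problem.} Let $z_0$ be the required initial value of $z$. Let $S$ be the set of functions $\bar z$ on $[0,T]$ with
\[
\bar z(0)=z_0,\qquad\bar z|_{x=0}=0,\qquad\|\bar z\|_{H^3}\le M,\qquad\|\bar z_t\|_{H^2}\le M'.
\]
Fix $\bar z\in S$ and put $b=b[\bar z]$, $h=h[\bar z]$. Then $b=F'(u_-)$ and $h=0$ on $x=0$. The chain rule, Lemma \ref{lem-K} and \eqref{mixed} give
\[
\|b\|_{W^{3,\infty}+H^3}+\|h\|_{H^3}\le C(M),\qquad\|b_t\|_\infty+\|h_t\|_{H^2}\le C(M,M').
\]
Let $z$ solve \eqref{tr} with initial value $z_0$ and $z|_{x=0}=0$; the latter is automatic if $a=0$. If $a>0$, the computation of Lemma \ref{lem-bd} gives, on $x=0$,
\begin{equation}\label{bdlin}
z=0,\qquad z_x=0,\qquad az_{xx}=h_x,\qquad az_{xxx}=h_{xx}-(\cT+2\partial_xb_1)z_{xx}.
\end{equation}
So $a|\partial^\gamma z|_\partial^2\le C(M,M')$ for $|\gamma|\le3$. By the Sobolev inequality, $\|[\partial^\gamma,b]\cdot\nabla z\|\le C(M)\|z\|_{H^3}$. Thus \eqref{trid} yields
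\begin{equation}\label{linest}
1+\|z(t)\|_{H^3}^2\le e^{C(M,M')t}\big(1+\|z_0\|_{H^3}^2\big).
\end{equation}

To justify this computation, note that $z_0$ satisfies the first three identities in \eqref{bdlin}, by compatibility and because $h(0)=h[z_0]$. If $b$, $h$ and $z_0$ are smooth, then $z$ is smooth on each side of the characteristic surface issuing from $x=t=0$, and these identities make it $C^2$ across the surface. The computation is then valid.

In general, approximate $b$ and $h$ by smooth functions with the same boundary values and comparable bounds, with $h(0)$ converging in $H^2$. The trace map $z_0\mapsto(z_0,\partial_xz_0,\partial_x^2z_0)|_{x=0}$ from $H^3$ to $H^{5/2}\times H^{3/2}\times H^{1/2}$ (to $\R^3$ if $\Omega=\R_+$) has a bounded right inverse. Hence $z_0$ can be approximated in $H^3$ by smooth functions for which the three identities persist. If $a=0$, only $z_0|_{x=0}=0$ has to be kept. In the weak limit we obtain \eqref{linest}. Moreover each $\partial^\gamma z$, $|\gamma|\le3$, is a weak solution of an equation \eqref{tr} with $L^2$ data and, if $a>0$, with the boundary values given by \eqref{bdlin}. Therefore $z\in C([0,T];H^3)$, and \eqref{trid} holds for these derivatives.

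\emph{Step 2: the fixed point.} Take $M=\|z_0\|_{H^3}+2$. If $\|z\|_{H^3}\le M$, the equation bounds $\|z_t\|_{H^2}$ by a constant $C(M)$, which we take as $M'$. By \eqref{linest}, $\bar z\mapsto z$ maps $S$ into itself for small $T$. The set $S$ contains the constant function $z_0$ and is closed in $C([0,T];L^2)$. The difference of two images solves \eqref{tr} with zero initial and boundary values, and with a source of norm at most $C(M)\|\bar z_1-\bar z_2\|$. By \eqref{trid}, the map is a contraction in $C([0,T];L^2)$ for small $T$. Its fixed point is the required solution.

\emph{Step 3: the fourth derivative of $U$.} The function $\zeta=U_{xxx}$ solves
\[
\zeta_t+f'(U)\zeta_x+\big(1+4f''(U)U_x\big)\zeta=\Phi_{xxx}-3f''(U)U_{xx}^2-6f'''(U)U_x^2U_{xx}-f^{(4)}(U)U_x^4.
\]
The coefficients are $C^1$ with bounded derivatives, the right-hand side is in $C([0,T];H^1)$, and $\zeta(0)\in H^1$. If $a>0$, the boundary value $-a^{-2}\cT m$ is $C^1$ in time, since $U_{tt}\in C([0,T];L^2)$. It equals $U_0'''(0)$ at $t=0$ by compatibility. Integration along characteristics therefore gives $\zeta\in C([0,T];H^1)$, with a bound in terms of $\|U_0-u_+\|_{H^4}$. The derivative $\zeta_x$ solves the differentiated equation, and its boundary value, read off from the equation above, is \eqref{bd4}. This completes the proof of Proposition \ref{prop-loc}. \qed

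\end{document}
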